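\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}

\title{Fano threefolds with Stein canonical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of H\"oring and Peternell, a smooth Fano threefold with an affine
canonical extension is rational homogeneous. We give a short proof, based on a
local obstruction along a single rational curve. The proof also applies when
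the canonical extension is only Stein.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $M$ be a projective manifold. A K\"ahler class $\alpha\in H^1(M,\Omega_M)$
is the class of an extension of vector bundles
\begin{equation}\label{canonical}
0\to\sO_M\to V\to T_M\to 0,
\end{equation}
and the affine bundle $Z_M=\PP(V)\setminus\PP(T_M)$ over $M$ is called a
canonical extension of $M$. The work of Greb and Wong \cite{GW20} led to the
following conjecture, see \cite[Conj.1.1]{HP22}.

\begin{conjecture}\label{conj}
A projective manifold that has an affine canonical extension is rational
homogeneous.
\end{conjecture}

H\"oring and Peternell proved this for Fano threefolds \cite[Thm.1.2]{HP22}.
We give a simpler proof of their theorem and weaken its hypothesis.

\begin{theorem}\label{thm-main}
Let $M$ be a smooth Fano threefold such that $Z_M$ is affine, or merely Stein,
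for some K\"ahler class. Then $M$ is one of the rational homogeneous spaces
$$
\PP^3,\quad Q^3,\quad \PP^1\times\PP^2,\quad \PP(T_{\PP^2}),\quad
\PP^1\times\PP^1\times\PP^1 .
$$
\end{theorem}

The proof in \cite{HP22} treats the case $\rho(M)\geq 2$ with the results of
\cite{HP21} on birational contractions and the Mori--Mukai classification.
For $\rho(M)=1$ it uses the classification of such threefolds with big tangent
bundle \cite{HL21} to reduce to the quintic del Pezzo threefold $V_5$. Most of
that paper is then devoted to excluding $V_5$, by constructing an antiflip of
the sixfold $\PP(V)$. Our proof uses none of these steps. It rests on the
following statement, which holds in every dimension.

\begin{theorem}\label{thm-curve}
Let $M$ be a projective manifold, and let $C\subset M$ be a smooth rational
curve with $N_{C/M}\simeq\bigoplus\sO_C(a_i)$, where $a_i\leq 1$ for all $i$.
If $Z_M$ is Stein for some K\"ahler class, then $a_i\geq 0$ for all $i$.
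\end{theorem}

Theorem \ref{thm-curve}, combined with classical facts on extremal rays and on
lines, excludes every non-homogeneous Fano threefold except for four kinds of
double covers. These are excluded by restricting to the ramification surface.

\subsection{The strategy}
If a summand of $N_{C/M}$ is negative, we find a germ of a surface
$S\supset C$ that is tangent to the most negative summand. In particular $C$
can be contracted in $S$. A computation in a one-dimensional cohomology group
shows that $Z_M\to M$ has a section over $S\setminus C$. If $Z_M$ were Stein,
this section would extend across the point to which $C$ is contracted. The
inclusion $S\subset M$ would then contract $C$, which is absurd.

The idea of contracting a negative curve and applying an extension theorem is
taken from H\"oring and Peternell \cite[Prop.3.4, Thm.4.5]{HP21}, and the
closest earlier statement is \cite[Thm.2.1]{HP22}. That theorem requires the
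direct image of $N_{S/M}$ under the contraction to be locally free, which fails
for a line on a smooth hyperplane section of $V_5$. What is new here is the
section over $S\setminus C$, which we obtain from a splitting of $N_{C/M}$, and
the construction of $S$ from the normal bundle alone. For $V_5$ this gives a
cohomological proof, as asked for in \cite[Sect.1.3]{HP22}. It does not recover
the explicit birational model of \cite[Thm.3.1]{HP22}.

\subsection{Future directions}
One expects $Z_M$ to be Stein exactly when $T_M$ is nef. For projective
surfaces the proof was recently completed by Denisi and H\"oring \cite{DH26}.
A natural next step is to remove the bound $a_i\leq 1$ from Theorem
\ref{thm-curve}.

\begin{problem}
Suppose that $Z_M$ is Stein. Is every rational curve on $M$ free?
\end{problem}

Together with the main theorem of the preprint \cite{Conv26}, which we do not
use, a positive answer would give Conjecture \ref{conj} for rationally
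connected manifolds.

\section{Notation and first results}

The ground field is $\C$, and $\PP(V)$ is the space of one-dimensional
quotients of $V$. Thus the fibre of $\pi\colon Z_M\to M$ over $x$ consists of
the retractions $V_x\to\C$ of \eqref{canonical}. In particular $\pi$ has a
holomorphic section over a locally closed submanifold $U\subset M$ if and only
if the image of $\alpha$ in $H^1(U,\Omega_M|_U)$ is zero.

For a vector bundle $N$ on $\PP^1$ we write $N\leq 1$ if all its line bundle
summands have degree at most one. This means that $H^0(N(-2))=0$, so the
property passes to subsheaves and to extensions. For example, $N_{l/M}\leq1$
for every line $l\subset M\subset\PP^n$.

\begin{proposition}\label{prop-surface}
Let $M$ be a projective manifold, let $S\subset M$ be a locally closed smooth
complex surface, and let $C\subset S$ be a smooth rational curve with
$C^2=-a<0$. Suppose that
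\begin{enumerate}[\rm (a)]
\item $N_{C/M}\leq 1$, and
\item the subbundle $N_{C/S}\subset N_{C/M}$ is a direct summand.
\end{enumerate}
Then no canonical extension of $M$ is Stein.
\end{proposition}

\begin{remark}
This proposition alone settles the case $M=V_5$. Indeed $V_5$ contains a line
$l$ with $N_{l/M}\simeq\sO_l(1)\oplus\sO_l(-1)$ \cite[Cor.1.2]{FN89}. A general
hyperplane section $S$ through $l$ is smooth along $l$, because $N_{l/M}^*(1)$
has rank two and is generated by the linear forms vanishing on $l$. The
surjection $N_{l/M}\to N_{S/M}|_l=\sO_l(1)$ has kernel
$N_{l/S}\simeq\sO_l(-1)$, so it is split by the summand $\sO_l(1)$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop-surface}]
Let $\varphi\colon S\to S'$ be the contraction of $C$ to a point $o$ of a
normal surface \cite{Gra62}. We are free to replace $S$ by the preimage of a
neighbourhood of $o$. Set $\sG=\Omega_M|_S$.

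\smallskip
{\it Step 1. Restriction of forms to $C$ gives an isomorphism}
$$
\operatorname{res}\colon (R^1\varphi_*\sG)_o\to H^1(C,\Omega_C)\simeq\C .
$$
By (a), the summands of $N^*_{C/M}$ have degree at least $-1$. Hence the
sequence $0\to N^*_{C/M}\to\sG|_C\to\Omega_C\to0$ gives
$$
H^1(C,\sG|_C)\simeq H^1(C,\Omega_C),\qquad
H^1(C,\sG|_C\otimes\sO_C(ka))=0\quad\text{for } k\geq1 .
$$
Since $\sO_C(-kC)\simeq\sO_C(ka)$, the restriction
$H^1(kC,\sG|_{kC})\to H^1(C,\sG|_C)$ is bijective for all $k\geq1$. The sheaf
$R^1\varphi_*\sG$ is coherent and supported at $o$. By the theorem on formal
functions \cite[III, Thm.3.1]{BS76}, its stalk is therefore
$\varprojlim H^1(kC,\sG|_{kC})$. This proves Step 1.

\smallskip
{\it Step 2. After shrinking $S$, the map $\pi$ has a section over
$S\setminus C$.}
Consider the exact sequence
$$
H^0(C,\sG(C)|_C)\stackrel{\delta}{\longrightarrow}(R^1\varphi_*\sG)_o
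\longrightarrow (R^1\varphi_*\sG(C))_o .
$$
Its first term is $\operatorname{Hom}(T_M|_C,N_{C/S})$. By (b) it contains an
element $\eta$ extending the natural projection $T_S|_C\to N_{C/S}$. Let $u_i$
be local equations of $C$ in $S$. As a section of $\Omega_S(C)|_C$, the natural
projection is represented by the forms $du_i/u_i$. Connecting maps commute with
$\sG\to\Omega_S$, so the image of $\delta(\eta)$ in $(R^1\varphi_*\Omega_S)_o$
is the class of the cocycle $d\log(u_j/u_i)$. Up to a non-zero constant this is
$c_1(\sO_S(C))$. Since $C^2\neq0$, we obtain
$\operatorname{res}(\delta(\eta))\neq0$.

By Step 1, $\delta$ is therefore surjective, and the second arrow of the
sequence is zero. So after shrinking $S$, the class $\alpha$ maps to zero in
$H^1(S,\sG(C))$, and hence in $H^1(S\setminus C,\sG)$. This gives a section
$s\colon S\setminus C\to Z_M$.

\smallskip
{\it Step 3. Conclusion.}
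Suppose that $Z_M$ is Stein, and embed it as a closed submanifold of some
$\C^m$. We have $S\setminus C\simeq S'\setminus\{o\}$ with $S'$ a normal
surface, so $s$ extends to a holomorphic map $s'\colon S'\to\C^m$. Its image
lies in the closed set $Z_M$. The map $\pi\circ s'\circ\varphi\colon S\to M$
agrees with the inclusion on $S\setminus C$, hence everywhere. But it is
constant on $C$, a contradiction.
\end{proof}

A surface satisfying (b) can always be found as a germ. We use Artin's
approximation theorem \cite[Thm.1.2]{Art68} in the following form: a solution
in $\C[[z_1,z_2]]$ of a finite system of polynomial equations over
$\C[z_1,z_2]$ agrees, up to any given order, with a convergent solution.

\begin{lemma}\label{lem-germ}
Let $C$ be a smooth rational curve in a projective manifold $M$. Let
$L\simeq\sO_C(-a)$ be a summand of $N_{C/M}$ of minimal degree, and suppose
that $a>0$. Then there is a locally closed smooth complex surface
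$S\subset M$ containing $C$ such that $N_{C/S}=L$.
\end{lemma}

\begin{proof}
Let $p\colon\Sigma\to C$ be the total space of $L$, and let $C_k\subset\Sigma$
be the $k$-th infinitesimal neighbourhood of the zero section $C=C_0$. Since
$H^1(C,T_C\otimes L^*)=0$, the inclusion $L\subset N_{C/M}$ lifts to $T_M|_C$.
This lift extends the inclusion $C\subset M$ to a morphism
$F_1\colon C_1\to M$. The obstruction to extending a morphism from $C_{k-1}$ to
$C_k$ lies in $H^1(C,T_M|_C\otimes\sO_C(ka))$, which is zero by the choice of
$L$. Thus we obtain compatible morphisms $F_k\colon C_k\to M$ for all $k$.

To pass to a convergent map, embed $M\subset\PP^n$, and let $d$ be the degree
of $C$. Since $H^1(C,\sO_C(ka))=0$, there are compatible isomorphisms
$F_k^*\sO(1)\simeq p^*\sO_C(d)|_{C_k}$. The space of sections of this bundle is
$\bigoplus_{m=0}^k H^0(C,\sO_C(d+ma))$. So in homogeneous coordinates $x,y$ on
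$C$, the $F_k$ are given by formal series
\begin{equation}\label{series}
f_j=\sum_{m\geq0}f_{j,m}(x,y),\qquad
f_{j,m}\text{ homogeneous of degree } d+ma,\qquad 0\leq j\leq n,
\end{equation}
which satisfy the homogeneous equations of $M$. Write
$$
f_j=\sum x^by^c\,g_{jbc}(x^a,y^a),
$$
where the sum is over $0\leq b,c<a$ with $b+c\equiv d \pmod a$. The equations
of $M$ become polynomial equations over $\C[x^a,y^a]$ for the series $g_{jbc}$.
By Artin's theorem we may therefore assume that the series \eqref{series}
converge, without changing $f_{j,0}$ and $f_{j,1}$.

In the chart $t=y/x$, $u=x^a$ of $\Sigma$ we have
$x^{-d}f_j=\sum_m f_{j,m}(1,t)\,u^m$, and similarly in the other chart. Hence
$[f_0:\dots:f_n]$ is a holomorphic map from a neighbourhood of $C$ in $\Sigma$
to $M$, and it extends $F_1$. It is injective on $C$ and immersive along $C$,
so it embeds a smaller neighbourhood. We take $S$ to be the image.
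\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curve}]
If some $a_i$ is negative, Proposition \ref{prop-surface} applies to the
surface given by Lemma \ref{lem-germ}.
\end{proof}

As a first application we recover \cite[Cor.1.8]{HP21} for projective
threefolds, as well as \cite[Cor.2.5]{HP22}.

\begin{corollary}\label{cor-mori}
Let $f\colon M\to B$ be the contraction of a $K_M$-negative extremal ray on a
smooth projective threefold with a Stein canonical extension. Then $f$ is not
birational. If $\dim B=2$, then $f$ is a $\PP^1$-bundle over a smooth surface.
\end{corollary}

\begin{proof}
Suppose that $f$ is birational. By \cite[Thm.3.3]{Mor82}, either the
exceptional divisor $E$ is a smooth ruled surface contracted along its ruling,
or it is contracted to a point and is isomorphic to a plane or an irreducible
quadric in $\PP^3$. Let $C\subset E$ be a fibre of the ruling in the first case
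and a line in the second. Then $E\cdot C<0$, and we have an exact sequence
$$
0\to N_{C/E}\to N_{C/M}\to\sO_C(E),
$$
where $N_{C/E}$ is the dual of the conormal sheaf. This sheaf is trivial or is
contained in $N_{C/\PP^3}=\sO_C(1)^{\oplus2}$, so $N_{C/M}\leq1$. The last arrow
is non-zero because $E$ is smooth at the general point of $C$. Thus $N_{C/M}$
has a negative summand, contradicting Theorem \ref{thm-curve}.

If $\dim B=2$, then $B$ is smooth and $f$ is a conic bundle
\cite[Thm.3.5]{Mor82}, so $-K_M$ embeds $M$ in a $\PP^2$-bundle over $B$. A
singular fibre would contain a line $C$ with $-K_M\cdot C=1$. Then
$N_{C/M}\subset\sO_C(1)\oplus\sO_C^{\oplus2}$ would have degree $-1$, again
contradicting Theorem \ref{thm-curve}.
\end{proof}

\section{Fano threefolds of Picard number one}

In this section $M$ is a smooth Fano threefold with $\rho(M)=1$, different from
$\PP^3$ and $Q^3$. Let $H$ be the ample generator of $\operatorname{Pic}(M)$,
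and write $-K_M=rH$. We recall the following facts from Iskovskikh's
classification, see \cite[\S12.2]{IP99} and \cite[Tables 1 and 2]{KPS18}. One
has $r\leq2$, and $H^3\leq5$ if $r=2$. The divisor $H$ is very ample except in
four cases. In each of them $M$ is a double cover, with a smooth ramification
surface $R$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
$M$ & $r$ & $R$\\ \hline
sextic hypersurface $w^2=f_6$ in $\PP(1,1,1,2,3)$ & $2$ & $3H$\\
double cover of $\PP^3$ branched in a quartic & $2$ & $2H$\\
double cover of $\PP^3$ branched in a sextic & $1$ & $3H$\\
double cover of $Q^3$ branched in a quartic section & $1$ & $2H$
\end{tabular}
\end{center}

\subsection{Lines}

\begin{proposition}\label{prop-lines}
If $H$ is very ample, then $Z_M$ is not Stein.
\end{proposition}

\begin{proof}
Embedded by $|H|$, the threefold $M$ contains a line. For $r=1$ this is
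Shokurov's theorem \cite{Sho80}: an anticanonically embedded Fano threefold of
index one contains a line unless it is $\PP^1\times\PP^2$. For $r=2$, a smooth
hyperplane section is an anticanonically embedded del Pezzo surface of degree
at most five, and its $(-1)$-curves are lines.

Suppose that $Z_M$ is Stein. For every line $l\subset M$, the bundle $N_{l/M}$
has degree $r-2\leq0$, and by Theorem \ref{thm-curve} it has no negative
summand. Hence it is trivial. So a connected component $W$ of the Hilbert
scheme of lines is a smooth projective surface. Let $\mathcal U\to W$ be the
universal family. The evaluation map $\mathcal U\to M$ is \'etale, since
$H^0(l,N_{l/M})$ maps isomorphically onto every fibre of $N_{l/M}$. Fano
manifolds are simply connected, so $M\simeq\mathcal U$ is a $\PP^1$-bundle over
$W$. This contradicts $\rho(M)=1$.
\end{proof}

\subsection{Double covers}

\begin{proposition}\label{prop-covers}
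If $H$ is not very ample, then $Z_M$ is neither affine nor Stein.
\end{proposition}

\begin{proof}
The covering involution fixes $R$ pointwise. It decomposes
$\Omega_M|_R=\Omega_R\oplus N^*_{R/M}$ into eigenbundles with eigenvalues $+1$
and $-1$. The class $\alpha$ is a multiple of $c_1(H)$, so it is invariant, and
its component in $H^1(R,N^*_{R/M})$ vanishes. Thus
$V|_R\simeq V_R\oplus N_{R/M}$, where $V_R$ is the extension \eqref{canonical}
for the induced K\"ahler class on $R$. The quotient $V|_R\to V_R$ embeds $Z_R$
as a closed subvariety of $Z_M$, so it suffices to prove the statement for
$Z_R$.

By the table and adjunction, either $K_R$ is ample or $R$ is a quartic K3
surface. In both cases $H^0(R,S^kT_R)=0$ for all $k\geq1$, by a theorem of
Kobayashi \cite{Kob80}. The sequences
$0\to S^{k-1}V_R\to S^kV_R\to S^kT_R\to0$ then show that the ring of regular
functions on $Z_R$ is $\varinjlim H^0(R,S^kV_R)=\C$. Hence $Z_R$ is not affine.

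For the Stein case we quote \cite[Thm.1.13]{HP21}: a smooth projective surface
with a Stein canonical extension is $\PP^2$, a ruled surface, or an \'etale
quotient of a torus. The surface $R$ is none of these.
\end{proof}

The last paragraph is our only use of an earlier result on canonical
extensions. It is not needed when $Z_M$ is an affine variety.

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\rho(M)=1$, then $M$ is $\PP^3$ or $Q^3$ by Propositions \ref{prop-lines}
and \ref{prop-covers}.

Let $\rho(M)\geq2$, and choose two distinct extremal rays. By Corollary
\ref{cor-mori}, their contractions map onto curves or surfaces. They cannot
both map onto curves, since a fibre of the first would then contain a curve
contracted by the second. So one of them is a $\PP^1$-bundle $f\colon M\to B$
over a smooth surface. As $M$ is rationally connected, $B$ is rational. Its
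Brauer group is therefore trivial, and $M=\PP(\sE)$ for a vector bundle $\sE$
of rank two.

Let $\Gamma\subset B$ be a smooth rational curve with $\Gamma^2\leq1$. Then
$f^{-1}(\Gamma)$ is a Hirzebruch surface $\mathbb F_e$, and a minimal section
$C$ of it satisfies
$$
0\to\sO_C(-e)\to N_{C/M}\to\sO_C(\Gamma^2)\to0 .
$$
Thus $N_{C/M}\leq1$, and Theorem \ref{thm-curve} gives $\deg N_{C/M}\geq0$.
In other words,
\begin{equation}\label{bound}
0\leq e\leq\Gamma^2 .
\end{equation}
In particular $B$ contains no smooth rational curve of negative
self-intersection, so $B$ is $\PP^1\times\PP^1$ or $\PP^2$.

If $B=\PP^1\times\PP^1$, then \eqref{bound} gives $e=0$ for all fibres of both
projections. After a twist, $\sE$ is trivial on all these fibres, and hence
trivial. So $M\simeq\PP^1\times\PP^1\times\PP^1$.

If $B=\PP^2$, then \eqref{bound} gives $e\in\{0,1\}$ for every line. Since
$e\equiv c_1(\sE)\pmod 2$, the splitting type of $\sE$ is the same on all
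lines. By Van de Ven's theorem \cite{VdV72}, such a bundle is a sum of line
bundles or a twist of $T_{\PP^2}$. Hence $M$ is $\PP^1\times\PP^2$,
$\PP(T_{\PP^2})$ or $\PP(\sO\oplus\sO(1))$. The last of these is the blow-up of
$\PP^3$ at a point, which is excluded by Corollary \ref{cor-mori}.
\end{proof}

\begin{thebibliography}{Conv26}

\bibitem[Art68]{Art68} M.~Artin, \emph{On the solutions of analytic equations},
Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[BS76]{BS76} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a},
\emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Conv26]{Conv26} \emph{Homogeneity of convex rationally connected
varieties}, preprint, arXiv:2612.40929.

\bibitem[DH26]{DH26} F.~A.~Denisi and A.~H\"oring, \emph{Canonical extensions of
ruled surfaces over elliptic curves}, arXiv:2610.03048.

\bibitem[FN89]{FN89} M.~Furushima and N.~Nakayama, \emph{The family of lines on
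the Fano threefold $V_5$}, Nagoya Math. J. \textbf{116} (1989), 111--122.

\bibitem[Gra62]{Gra62} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle
analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[GW20]{GW20} D.~Greb and M.~L.~Wong, \emph{Canonical complex extensions
of K\"ahler manifolds}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 786--827.

\bibitem[HL21]{HL21} A.~H\"oring and J.~Liu, \emph{Fano manifolds with big
tangent bundle: a characterisation of $V_5$}, Collect. Math. \textbf{74} (2023).

\bibitem[HP21]{HP21} A.~H\"oring and T.~Peternell, \emph{Stein complements in
compact K\"ahler manifolds}, arXiv:2111.03303.

\bibitem[HP22]{HP22} A.~H\"oring and T.~Peternell, \emph{Fano threefolds with
affine canonical extensions}, arXiv:2211.11261.

\bibitem[IP99]{IP99} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano
varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

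\bibitem[Kob80]{Kob80} S.~Kobayashi, \emph{The first Chern class and holomorphic
symmetric tensor fields}, J. Math. Soc. Japan \textbf{32} (1980), 325--329.

\bibitem[KPS18]{KPS18} A.~Kuznetsov, Yu.~Prokhorov and C.~Shramov, \emph{Hilbert
schemes of lines and conics and automorphism groups of Fano threefolds},
Jpn. J. Math. \textbf{13} (2018), 109--185.

\bibitem[Mor82]{Mor82} S.~Mori, \emph{Threefolds whose canonical bundles are not
numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem[Sho80]{Sho80} V.~V.~Shokurov, \emph{The existence of a straight line on
Fano 3-folds}, Math. USSR-Izv. \textbf{15} (1980), 173--209.

\bibitem[VdV72]{VdV72} A.~Van de Ven, \emph{On uniform vector bundles},
Math. Ann. \textbf{195} (1972), 245--248.

\end{thebibliography}

\end{document}
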